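\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-differential flows: a short proof]
{A short proof of the approximation theorem for pseudo-differential flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a matrix-valued classical symbol of order zero, possibly
time-dependent. Texier showed that, over times $O(|\ln\e|)$, the flow of
$\op_\e(M)$ can be represented by quantizing the flow of $M$ and finitely many
correctors. We give a short proof, in which all the estimates on these symbols
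come from one application of Gronwall's lemma to a rescaled finite system. No
smallness condition on $\e$ is needed. We also show that the approximation
$\exp(t\,\op_\e(M))\simeq\op_\e(\exp(tM))$ itself requires no corrector, and
lasts up to times $\e^{-\kappa}$ for some $\kappa>0$. As applications we obtain
short proofs of the sharp semigroup bounds and of the scalar sharp G\r{a}rding
inequality, endpoint included.
\end{abstract}

\maketitle

\section{Introduction}

Let $M(x,\xi)\in\C^{n\times n}$ be a symbol of class $S^0$ on
$\R^d\times\R^d$. This means that $\jx^{|\beta|}\p_x^\alpha\p_\xi^\beta M$ is
bounded for all $\alpha,\beta\in\N^d$, where $\jx=(1+|\xi|^2)^{1/2}$. Its
semiclassical quantization
\[
 \op_\e(M)u(x)=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi}M(x,\e\xi)\hat u(\xi)\,d\xi,
 \qquad 0<\e\le1,
\]
is bounded on $L^2$, and so generates a flow. The main result of Texier's paper
\cite{T}, stated there as Lemma 2.1 and Theorem 2.2, is a precise form of
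\begin{equation}\label{approx}
 \exp\big(t\,\op_\e(M)\big)\simeq\op_\e\big(\exp(tM)\big),
 \qquad 0\le t\le T|\ln\e|,
\end{equation}
and of its analogue for time-dependent $M$. It converts information on matrices
into information on operators. Variants of it drive the instability results of
\cite{LT,Lu,LNT}.

In \cite{T}, the symbol $\exp(tM)$ is supplemented with correctors, whose number
grows with $T$. The derivatives of $\exp(tM)$, and then those of each corrector
in turn, are bounded recursively. For small $\e$ this leads to a representation
formula, from which \eqref{approx} is read off. We shorten this route in two
ways.

\smallskip

$\bullet$ \emph{One estimate replaces the recursions.} The symbolic flow, the
correctors and their derivatives up to a given order solve together a finite
linear system. After a diagonal rescaling, the matrix of this system is as close
as we wish to multiplication by $M$. Gronwall's lemma then bounds all the
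unknowns at once (Lemma \ref{lem}). The full statement of \cite{T} follows in a
few lines, for every $\e\in(0,1)$ and with no logarithmic loss in the remainder
symbol (Theorem \ref{main}).

\smallskip

$\bullet$ \emph{The approximation \eqref{approx} needs neither the correctors
nor the representation formula.} The error in the equation for
$\op_\e(\exp(tM))$ may be large, but it is small compared with the exponential
growth of the flow. It can therefore be absorbed in Duhamel's formula. This
works up to times $\e^{-\kappa}$ (Theorem \ref{long}).

\medskip

Two of the applications in \cite{T} become much shorter as well.

\smallskip

$\bullet$ In Section \ref{sec:semi} we recover the sharp semigroup bounds
\cite[Theorem 3.1]{T}. One wave packet replaces the analysis of spectral
projectors and coalescing eigenvalues.

\smallskip

$\bullet$ In Section \ref{sec:gard} we prove the sharp G\r{a}rding inequality by
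the same rescaling, without correctors or dyadic decomposition. The gain is one
full derivative, the case left out in \cite[Theorem 4.1]{T}.

\medskip

Three remarks locate these arguments in the literature.

\smallskip

$\bullet$ \emph{What we keep from \cite{T}.} The correctors, the cancellation
they produce, and the reduction to a Volterra equation are built into the
statement of Theorem \ref{main}. They are due to \cite{T} in this setting. The
scheme is that of Levi's parametrix method; see \cite{I} for parabolic
pseudo-differential equations. No result of \cite{T} is used below. We rely only
on the textbook calculus stated in Section \ref{sec:app}.

\smallskip

$\bullet$ \emph{The rescaling has classical ancestors.} Shrinking the
off-diagonal part of a triangular matrix by a diagonal conjugation is a standard
device, used in \cite{T} for the lower semigroup bound. Our grading
$2q+|\alpha|+|\beta|$ is that of the formal norms of Boutet de Monvel and Kr\'ee
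\cite{BK}.

\smallskip

$\bullet$ \emph{We work in the setting of \cite{T}.} The singular scalings of
\cite{LT,Lu,LNT} are not discussed.

\section{The approximation theorem}\label{sec:main}

Let $M(t,x,\xi)$ be smooth, with $M(t)$ bounded in $S^0$, and put
$A(t)=\op_\e(M(t))$. Fix $s\in\R$, and give $H^s$ the norm
$\|v\|_{\e,s}=|\langle\e\xi\rangle^s\hat v|_{L^2}$. The operators $A(t)$ are
uniformly bounded on $H^s$. Hence, for $u_0\in H^s$ and $f$ continuous with
values in $H^s$, the problem
\begin{equation}\label{ivp}
 \p_tu=A(t)u+f,\qquad u(0)=u_0,
\end{equation}
has a unique solution, continuous with values in $H^s$.

The symbolic flow $S(\tau;t)$ is defined at each $(x,\xi)$ by $\p_tS=M(t)S$ and
$S(\tau;\tau)=\Id$. We fix $\g\in\R$, $p\ge0$ and $K\ge1$ such that, for all
$(x,\xi)$,
\begin{equation}\label{growth}
 |S(\tau;t)|\le K(1+t-\tau)^p\,e^{\g(t-\tau)},\qquad 0\le\tau\le t.
\end{equation}
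Both rates considered in \cite{T} are admissible. By Gronwall's lemma we may
always take $\g=\sup|M|$ and $p=0$. If $M$ does not depend on $t$, we may take
\begin{equation}\label{abscissa}
 \g=\sup_{x,\xi}\,\max\{\re\lambda:\ \lambda
 \text{ is an eigenvalue of }M(x,\xi)\},\qquad p=n-1.
\end{equation}
Indeed, in a suitable orthonormal basis $M=D+J$, with $D$ diagonal, $J$ strictly
triangular and $|J|\le2|M|$. In the Duhamel series for $e^{t(D+J)}$, the terms
with $n$ or more factors $J$ vanish, so that
$|e^{tM}|\le e^{\g t}\sum_{k<n}(2t|M|)^k/k!$.

The flow $S_0=S$ and the correctors $S_q$, $q\ge1$, are the solutions of
\begin{equation}\label{Sq}
 \p_tS_q=\sum_{j=0}^qM\sharp_jS_{q-j},\qquad
 a\sharp_jb:=\sum_{|\mu|=j}\frac{(-i)^j}{\mu!}\,\p_\xi^\mu a\;\p_x^\mu b,
\end{equation}
with $S_q(\tau;\tau)=0$ for $q\ge1$. For $N\ge0$ we set
\[
 \Sigma_N=S_0+\e S_1+\dots+\e^NS_N .
\]
Below, constants (including those hidden in $\lesssim$) and unspecified
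exponents (written $*$) do not depend on $\e,\tau,t,x,\xi$.

\begin{lem}\label{lem}
For all $q,\alpha,\beta$ and all $0\le\tau\le t$,
\[
 \jx^{q+|\beta|}\,|\p_x^\alpha\p_\xi^\beta S_q(\tau;t)|\lesssim
 (1+t-\tau)^{p+(p+1)(2q+|\alpha|+|\beta|)}\,e^{\g(t-\tau)}.
\]
\end{lem}

\begin{proof}
Fix $k\in\N$, a point $(\tau,x,\xi)$, and $0<\eta\le1$. Let $Y(t)$ be the finite
list of matrices
\[
 Y_{q,\alpha,\beta}=\eta^{2q+|\alpha|+|\beta|}\,\jx^{q+|\beta|}\,
 \p_x^\alpha\p_\xi^\beta S_q(\tau;t),\qquad 2q+|\alpha|+|\beta|\le k,
\]
and let $|Y|$ be the largest of their norms, so that $|Y(\tau)|=1$. By
\eqref{Sq} and Leibniz's rule, $\p_tY_{q,\alpha,\beta}$ is a fixed linear
combination of the terms
\[
 \eta^{|\alpha'|+|\beta'|+|\mu|}\,
 \Big(\jx^{|\beta'+\mu|}\p_x^{\alpha'}\p_\xi^{\beta'+\mu}M\Big)\,
 Y_{q-|\mu|,\ \alpha-\alpha'+\mu,\ \beta-\beta'},
\]
with $\alpha'\le\alpha$, $\beta'\le\beta$ and $|\mu|\le q$. The middle factor is
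bounded, and the last factor belongs to the list. The term
$\alpha'=\beta'=\mu=0$ is $MY_{q,\alpha,\beta}$, with coefficient one. Every
other term contains a factor $\eta$. Thus
\[
 |\p_tY-MY|\le C\eta|Y|,\qquad C=C(k,M).
\]
Let $y(t)=e^{-\g(t-\tau)}|Y(t)|$ and $L\ge0$. By Duhamel's formula and
\eqref{growth},
\[
 y(t)\le K(1+L)^p\Big(1+C\eta\int_\tau^ty(t')\,dt'\Big),
 \qquad\tau\le t\le\tau+L.
\]
Choose $\eta=(1+L)^{-p-1}$. Gronwall's lemma gives
$y(\tau+L)\le Ke^{CK}(1+L)^p$, which is the claim.
\end{proof}

Now expand each product $A\,\op_\e(S_q)$, for $q\le N$, by the composition
formula \eqref{compo} with $k=N+1-q$. In $A\,\op_\e(\Sigma_N)$ the explicit
terms have total symbol $\sum_{j+q\le N}\e^{j+q}M\sharp_jS_q$, which is
$\p_t\Sigma_N$ by \eqref{Sq}. Hence
\begin{equation}\label{defect}
 \p_t\op_\e(\Sigma_N)=A\,\op_\e(\Sigma_N)+\e^{N+1}\op_\e(b_N),
 \qquad b_N=-\sum_{q=0}^Nr_{N+1-q}(M,S_q),
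\end{equation}
and, by Lemma \ref{lem},
\begin{equation}\label{bN}
 \text{each $S^{-N-1}$ seminorm of $b_N(\tau;t)$ is }
 \lesssim(1+t-\tau)^*e^{\g(t-\tau)}.
\end{equation}

\begin{theo}[Approximation and representation]\label{main}
Let $T>0$, let $N\ge0$ be an integer with $N>\g T$, and write $\Sigma=\Sigma_N$.
For every $0<\e<1$, the following holds on $I=[0,T|\ln\e|]$.

\smallskip
{\rm(i)} For $\tau\le t$ in $I$,
\[
 \p_t\op_\e(\Sigma)=\op_\e(M)\op_\e(\Sigma)+\e\,\op_\e(\rho),
\]
where $\rho(\tau;t)$ is bounded in $S^{-N-1}$, uniformly in $\e,\tau,t$. In
particular,
\[
 \|\op_\e(\rho(\tau;t))v\|_{\e,s}\le C\|v\|_{\e,s-N-1}.
\]

{\rm(ii)} There is a linear operator $R:C^0(I,H^{s-N-1})\to C^0(I,H^s)$, with
\[
 \sup_I\|Rw\|_{\e,s}\lesssim|\ln\e|\,\sup_I\|w\|_{\e,s-N-1},
\]
such that, for all $u_0\in H^s$ and $f\in C^0(I,H^s)$, the solution of
\eqref{ivp} is
\begin{equation}\label{rep}
 u(t)=\op_\e(\Sigma(0;t))u_0+\int_0^t\op_\e(\Sigma(t';t))\,g(t')\,dt',
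\end{equation}
where $g=(\Id+\e R)\big(f-\e\,\op_\e(\rho(0;\cdot))u_0\big)$.
\end{theo}

The choice $N=[\g T]+1$ gives Lemma 2.1 and Theorem 2.2 of \cite{T}, with the
same symbol $\Sigma$. (If this integer is negative, take $N=0$, which gives a
stronger conclusion.) In \cite{T} both bounds carry an unspecified power of
$|\ln\e|$, and (ii) is subject to the smallness condition of
\cite[Proposition 2.3]{T}.

\begin{proof}
Put $\rho=\e^Nb_N$. Since $N/T>\g$ and $N\ge0$, we have on $I$
\[
 (1+t-\tau)^*e^{\g(t-\tau)}\lesssim e^{N(t-\tau)/T}\le\e^{-N}.
\]
So (i) follows from \eqref{defect}, \eqref{bN} and \eqref{action}.

Let $Vg(t)=\int_0^t\op_\e(\rho(t';t))g(t')\,dt'$. By (i), for any
$g\in C^0(I,H^s)$ the function \eqref{rep} satisfies $u(0)=u_0$ and
\[
 \p_tu-Au=(\Id+\e V)g+\e\,\op_\e(\rho(0;t))u_0 .
\]
It remains to invert $\Id+\e V$. The power $V^k$ is an integral over a simplex,
and $\|\cdot\|_{\e,s-N-1}\le\|\cdot\|_{\e,s}$. So for $k\ge1$ its norm from
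$C^0(I,H^{s-N-1})$ to $C^0(I,H^s)$ is at most $(C|I|)^k/k!$. The inverse is
therefore $\Id+\e R$, where $R=\sum_{k\ge1}(-1)^k\e^{k-1}V^k$ has norm at most
$C|I|e^{C\e|I|}\le CTe^{CT}|\ln\e|$.
\end{proof}

This completes the proof of the main result of \cite{T}. To compare the two
flows, even less is needed. Let $\Phi(\tau;t)$ be the solution operator of
$\p_tu=A(t)u$. The next proof does not use Theorem \ref{main}.

\begin{theo}\label{long}
There are $\kappa,\e_0>0$ such that, for $\e\le\e_0$ and
$0\le\tau\le t\le\tau+\e^{-\kappa}$,
\begin{equation}\label{up}
 \|\Phi(\tau;t)v\|_{\e,s}\lesssim(1+t-\tau)^*e^{\g(t-\tau)}\|v\|_{\e,s},
\end{equation}
and, for each $N\ge0$,
\begin{equation}\label{err}
 \big\|\big(\Phi-\op_\e(\Sigma_N)\big)(\tau;t)\,v\big\|_{\e,s}
 \lesssim\e^{N+1}(1+t-\tau)^*e^{\g(t-\tau)}\|v\|_{\e,s-N-1}.
\end{equation}
\end{theo}

\begin{proof}
By \eqref{defect} and Duhamel's formula,
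\begin{equation}\label{duh}
 \Phi(\tau;t)=\op_\e(\Sigma_N(\tau;t))
 -\e^{N+1}\int_\tau^t\Phi(t';t)\,\op_\e(b_N(\tau;t'))\,dt'.
\end{equation}
Let $m(L)$ be the supremum, over $0\le t-\tau\le L$, of the norm of
$e^{-\g(t-\tau)}\Phi(\tau;t)$ on $H^s$. It is finite because $A(t)$ is uniformly
bounded. Taking $N=0$ in \eqref{duh}, and using Lemma \ref{lem}, \eqref{bN} and
\eqref{action}, we find $C,P>0$ such that
\[
 m(L)\le C(1+L)^P\big(1+\e L\,m(L)\big).
\]
Let $\kappa=1/(P+2)$. For $L\le\e^{-\kappa}$ and $\e$ small,
$C\e L(1+L)^P\le1/2$, so that $m(L)\le2C(1+L)^P$. This is \eqref{up}. Inserting
\eqref{up} and \eqref{bN} in \eqref{duh} gives \eqref{err}.
\end{proof}

The case $N=0$ of \eqref{err} is \eqref{approx}. Its proof involves only $S$ and
the first-order composition formula. In particular, the number of derivatives of
$M$ that it uses does not depend on $T$.

\section{Application: sharp semigroup bounds}\label{sec:semi}

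Here $M$ does not depend on $t$, and $\g$ is given by \eqref{abscissa}. The
lower bound comes from an approximate eigenvector, in the manner of Davies
\cite{D1,D2}.

\begin{theo}\label{semi}
There is $\kappa>0$ with the following property. For $\e$ small, there are
$x_\e\in\R^d$ and $u_\e\in C_c^\infty$ with $|u_\e|_{L^2}=1$ such that, for
$0\le t\le\e^{-\kappa}$,
\[
 |e^{tA}|_{L^2\to L^2}\lesssim(1+t)^*e^{\g t},\qquad
 |e^{tA}u_\e|_{L^2(B(x_\e,\sqrt\e))}\ge\tfrac12e^{\g t}.
\]
\end{theo}

This contains \cite[Theorem 3.1]{T}, where $t\le T|\ln\e|$, the radius is
$|\ln\e|^{-1}$, and the lower bound loses a power of $|\ln\e|$. As in the proof
given there, the center of the ball may depend on $\e$ if the supremum
\eqref{abscissa} is not attained.

\begin{proof}
The upper bound is \eqref{up}. Choose $(x_\e,\xi_\e)$ and a unit vector
$w\in\C^n$ with $M(x_\e,\xi_\e)w=\lambda w$ and $\g-\e\le\re\lambda\le\g$. Fix a
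scalar $\theta\in C_c^\infty(B(0,1))$ with $|\theta|_{L^2}=1$, and set
\[
 u_\e(x)=\e^{-d/4}e^{ix\cdot\xi_\e/\e}\,\theta(y)\,w,
 \qquad y=(x-x_\e)/\sqrt\e .
\]
Then
\[
 (A-\lambda)u_\e(x)=\e^{-d/4}e^{ix\cdot\xi_\e/\e}\,(2\pi)^{-d}
 \int e^{iy\cdot\zeta}\,G(y,\zeta)w\,\hat\theta(\zeta)\,d\zeta,
\]
where $G=M(x_\e+\sqrt\e\,y,\,\xi_\e+\sqrt\e\,\zeta)-M(x_\e,\xi_\e)$. This matrix
and its $\zeta$-derivatives are
$O(\sqrt\e\,\langle y\rangle\langle\zeta\rangle)$. Integration by parts shows
that the integral is $O(\sqrt\e\,\langle y\rangle^{-k})$ for every $k$. Hence
$|(A-\lambda)u_\e|_{L^2}\lesssim\sqrt\e$. By the upper bound,
\[
 e^{tA}u_\e-e^{t\lambda}u_\e
 =\int_0^te^{(t-t')A}e^{t'\lambda}(A-\lambda)u_\e\,dt'
\]
has $L^2$ norm at most $C\sqrt\e\,(1+t)^*e^{\g t}$. Since $u_\e$ is supported in
$B(x_\e,\sqrt\e)$,
\[
 |e^{tA}u_\e|_{L^2(B(x_\e,\sqrt\e))}
 \ge\big(e^{-\e t}-C\sqrt\e\,(1+t)^*\big)e^{\g t}.
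\]
After decreasing $\kappa$, the factor in parentheses is at least $1/2$ for
small $\e$.
\end{proof}

\section{Application: the sharp G\r{a}rding inequality}\label{sec:gard}

In this section $\e=1$, and we write $\op=\op_1$.

\begin{theo}[H\"ormander \cite{H}]
If $a\in S^m$ is scalar and $\re a\ge0$, then
\[
 \re\,(\op(a)u,u)_{L^2}\ge-C|u|_{H^{(m-1)/2}}^2,\qquad u\in H^{m/2}.
\]
\end{theo}

The idea of deducing this from the symbolic flow is taken from \cite{T}, where
it gives the index $(m-\theta)/2$ for each $\theta<1$. Earlier, C.~and
N.~Iwasaki \cite{II} obtained Melin's inequality from a parabolic parametrix.
Our last step is close to the resolvent proof in \cite[Theorem 4.32]{Z}.

\begin{proof}
\emph{First step: reductions.} Let $\Lambda=\op(\jx^{(m-1)/2})$. The operator
\[
 \op(a)+\op(a)^*-2\Lambda\,\op(\jx^{1-m}\re a)\,\Lambda
\]
has order $m-1$. So we may assume that $m=1$ and $a\ge0$ and, by density, that
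$u$ is a Schwartz function. Take $0\le\chi\in C_c^\infty$ with $\chi(0)=1$. The
symbols $a\chi(\xi/\ell)$, $\ell\ge1$, are bounded in $S^1$ and tend to $a$.
Thus we may also assume that $a$ has bounded support in $\xi$, provided our
constants depend only on its $S^1$ seminorms. Then
$B=\frac12(\op(a)+\op(a)^*)$ is bounded and self-adjoint on $L^2$, and
$|B-\op(a)|_{L^2\to L^2}\lesssim1$. We must bound $B$ from below.

\smallskip

\emph{Second step: the symbolic flow.} The function
$F(y,\zeta)=\jx^{-1}a(x+y,\xi+\jx\zeta)$ is nonnegative, and is bounded in $C^2$
on the ball of radius $1/2$. By Taylor's formula,
$h|\nabla F(0)|\le F(0)+Ch^2$ for $0<h\le1/2$. Optimizing in $h$ gives Glaeser's
inequality $|\nabla F(0)|\lesssim F(0)^{1/2}$. With the notation
$D^{\alpha\beta}=\jx^{(|\beta|-|\alpha|)/2}\p_x^\alpha\p_\xi^\beta$, it follows
that
\begin{equation}\label{gl}
 |D^{\alpha\beta}a|\lesssim1+\sqrt a,\qquad|\alpha|+|\beta|\ge1.
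\end{equation}
(For $|\alpha|+|\beta|\ge2$ the left side is bounded, since $a\in S^1$.)

Let $Y$ be the list of the $D^{\alpha\beta}e^{-ta}$ with $|\alpha|+|\beta|\le k$.
This is the rescaling of Lemma \ref{lem}, with $q=0$ and $\eta=\jx^{-1/2}$. By
Leibniz's rule and \eqref{gl},
\[
 |\p_tY+aY|\le C(1+\sqrt a)|Y|\le(C'+a/2)|Y|.
\]
Gronwall's lemma, applied to $e^{ta}Y$, gives $|Y|\lesssim e^{-ta/2}$ for
$0\le t\le1$. Hence $e^{-ta}$ is bounded in $S^0_{1/2,1/2}$. By \eqref{gl} and
Leibniz's rule again,
\[
 \big|D^{\alpha\beta}(a\sharp_1e^{-ta})\big|
 \lesssim(1+\sqrt a)\,e^{-ta/2}\lesssim t^{-1/2},\qquad0<t\le1.
\]
For $|\mu|=2$, the symbols $\p_\xi^\mu a$ and $\p_x^\mu e^{-ta}$ are bounded in
$S^{-1}_{1/2,1/2}$ and $S^1_{1/2,1/2}$ respectively. So by \eqref{rk} the
remainder $r_2(a,e^{-ta})$ is bounded in $S^0_{1/2,1/2}$.

\smallskip

\emph{Third step: conclusion.} Let $U(t)=\op(e^{-ta})$. By \eqref{compo},
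\[
 E:=\p_tU+BU=(B-\op(a))U+\op\big(a\sharp_1e^{-ta}+r_2(a,e^{-ta})\big).
\]
By the second step, $U(t)=O(1)$ and $E(t)=O(t^{-1/2})$ in operator norm, for
$0<t\le1$. Integrating $\p_t(e^{-\lambda t}U)$ gives, for $\lambda\ge1$,
\[
 (B+\lambda)\int_0^1e^{-\lambda t}U\,dt
 =\Id-e^{-\lambda}U(1)+\int_0^1e^{-\lambda t}E\,dt=\Id+O(\lambda^{-1/2}).
\]
So $B+\lambda$ is onto for all $\lambda\ge\lambda_0$, where $\lambda_0$ depends
only on $S^1$ seminorms of $a$. Being self-adjoint, $B+\lambda$ is then
invertible. Thus $B$ has no spectrum below $-\lambda_0$, that is,
$B\ge-\lambda_0$.
\end{proof}

\section{Appendix: symbols and operators}\label{sec:app}

The class $S^m_{\varrho,\delta}$ consists of the smooth functions $a$ with
\[
 |\p_x^\alpha\p_\xi^\beta a|\le
 C_{\alpha\beta}\jx^{m+\delta|\alpha|-\varrho|\beta|},
 \qquad\alpha,\beta\in\N^d,
\]
and its seminorms are the best constants $C_{\alpha\beta}$. We use
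$S^m=S^m_{1,0}$ and, in Section \ref{sec:gard} only, $S^m_{1/2,1/2}$. The facts
on composition and action below are classical; see \cite[Chapters 2 and 7]{K}
and \cite{CV}.

\smallskip

\emph{Composition.} We have $\op_\e(a)\op_\e(b)=\op_\e(a\#_\e b)$, where
$a\#_hb$ is the oscillatory integral
\[
 a\#_hb=(2\pi)^{-d}\iint e^{-iy\cdot\zeta}a(x,\xi+h\zeta)\,b(x+y,\xi)
 \,dy\,d\zeta .
\]
In both classes, $\#_h$ is continuous from
$S^m_{\varrho,\delta}\times S^{m'}_{\varrho,\delta}$ to
$S^{m+m'}_{\varrho,\delta}$, uniformly in $0\le h\le1$. For $k\ge1$, Taylor's
formula in $h$ reads
\begin{equation}\label{compo}
 a\#_\e b=\sum_{j<k}\e^j\,a\sharp_jb+\e^kr_k(a,b),
\end{equation}
where
\begin{equation}\label{rk}
 r_k(a,b)=k\sum_{|\mu|=k}\frac{(-i)^k}{\mu!}\int_0^1(1-h)^{k-1}\,
 (\p_\xi^\mu a)\#_{\e h}(\p_x^\mu b)\,dh .
\end{equation}
In particular $r_k:S^m\times S^{m'}\to S^{m+m'-k}$ is a continuous bilinear map,
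uniformly in $\e$. For scalar $a\in S^m$, the operator $\op(a)^*-\op(\bar a)$
has a symbol in $S^{m-1}$, which depends continuously on $a$.

\smallskip

\emph{Action.} For $a\in S^m$, $s\in\R$ and $0<\e\le1$,
\begin{equation}\label{action}
 \|\op_\e(a)v\|_{\e,s}\le C(a)\|v\|_{\e,s+m},
\end{equation}
where $C(a)$ is a continuous seminorm on $S^m$, independent of $\e$. Likewise,
$|\op(a)|_{L^2\to L^2}$ is bounded by a continuous seminorm on $S^0_{1/2,1/2}$.

\smallskip

\emph{Dependence on time.} Derivatives and integrals of operators are taken in
the strong sense. Suppose that $a$ stays bounded in $S^m$ and, at each
$(x,\xi)$, depends continuously on a parameter. For $v$ in the Schwartz space,
$\op_\e(a)v$ is then bounded in that space and pointwise continuous in the
parameter, hence continuous in that space. By \eqref{action} and density,
$\op_\e(a):H^{s+m}\to H^s$ is strongly continuous. This applies to $M$, $S_q$
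and $\p_tS_q$, locally in $(\tau,t)$. By \eqref{defect}, \eqref{bN} and density,
$\op_\e(b_N):H^{s-N-1}\to H^s$ is strongly continuous too.

\end{document}
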